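\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\En}{\mathcal E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}

\title{Minimax Detection of Chirps with Unknown Smooth Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much energy is needed to detect a chirp $A(t)e^{i\varphi(t)}$ in white noise, when the phase is known only to lie in a ball of large radius $\lambda$ in a space of smoothness $s>1$. The critical energy has order $\lambda^{1/2}$ for $s<2$ and $\lambda^{1/s}$ for $s>2$. Thus the energy detector is rate optimal below two derivatives, and a search over chains of chirplets is rate optimal above. At $s=2$ a third test gains a power of the logarithm, which we determine: the critical energy has order $\lambda^{1/2}(\log\lambda)^{-1/4}$ for H\"older--Zygmund phases and $\lambda^{1/2}(\log\lambda)^{-1/2}$ for Sobolev phases. All three tests run in polynomial time. For $s\neq2$ we also obtain the rates in every dimension.
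\end{abstract}

\noindent{\bf Keywords.} chirps, minimax testing, time-frequency analysis, Besov spaces, local nondeterminism.\\
{\bf Subject classifications.} 62G10, 62C20, 94A13, 60G35.

\section{Introduction}

The subject of this paper is the detection of a rapidly oscillating signal whose frequency varies in an unknown way. We observe
\begin{equation}\label{Eq:Model}
dY(t)=f(t)\,dt+dW(t),\qquad 0\le t\le1,
\end{equation}
where $W$ is a complex Brownian motion with $\E|W(1)|^2=1$, and we must decide between
\begin{align*}
f&=0&&\text{(noise only)},\\
f(t)&=\sqrt{\En}\,A(t)e^{i\varphi(t)}&&\text{(chirp)}.
\end{align*}
The envelope $A$ is slowly varying and has unit $L^2$ norm, so $\En$ is the energy of the signal. The phase $\varphi$ has $s$ derivatives, of size at most $\lambda\gg1$. Neither $A$ nor $\varphi$ is known.

Such signals model gravitational waves from poorly understood sources, Doppler returns from moving targets, and animal sonar; see \cite{CCH,CP}. The classical theory of nonparametric detection \cite{IS} places the smoothness assumption on $f$ itself. Here it is placed on the phase, and the alternative is a curved family of functions that oscillate up to order $\lambda$ times. For recent work on general Gaussian detection problems see \cite{APV}.

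Two kinds of tests are in common use. The excess power test \cite{ABCF} adds up the energy in the relevant frequency band, and works when $\En\gg\lambda^{1/2}$. The chirplet methods of \cite{CP} and \cite{CCH} maximize the fit to the data over chains of short templates. Approximation and counting show that a test of this kind works when $\En$ exceeds a multiple of $\lambda^{1/s}$; we regard this bound as known in substance, see \cite{Candes,Helgason}. The simulations in \cite{CCH} suggested that chirplet chains detect a signal whenever it can be detected at all. To decide this one needs the minimax threshold, which to our knowledge has not been determined.

The closest theoretical work is \cite{ACHZ}, which abstracts the chirp problem to the search for a path of elevated mean in a graph of independent Gaussian variables. For paths of length $m$ from a known point of the planar lattice, the critical mean is shown there to lie between $(\log m)^{-1}(\log\log m)^{-1/2}$ and $(\log m)^{-1/2}$. The upper bound was extended to an unknown starting point in \cite{CZ}. These results do not give lower bounds for chirps. Different templates are correlated, and a test may use the complex phases of the coefficients as well as their sizes.

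We solve the problem for the chirps themselves. For phases in a ball of the Besov space $B^s_{p,q}$, with $p\ge2$ and $q>1$, the critical energy has the exact order
\begin{equation}\label{Eq:Rate}
\En_*(\lambda)=
\begin{cases}
\lambda^{1/2},&1<s<2,\\[2pt]
\lambda^{1/2}(\log\lambda)^{-\frac14-\frac1{2\max(q,2)}},&s=2,\\[2pt]
\lambda^{1/s},&s>2.
\end{cases}
\end{equation}
There are two new ingredients. The first is the lower bound, in all three regimes. It shows that smoothness between one and two does not improve the rate at all, and that for $s>2$ no test improves on the order achieved by chirplet chains. The second is a test for $s=2$ which succeeds below $\lambda^{1/2}$, the common value of the two earlier upper bounds. The same rates hold for $q=1$ and for the classical H\"older classes, with one exception. For $B^2_{p,1}$ and $C^{1,1}$ our upper and lower bounds differ by a factor $\log\log\lambda$, and we do not close this gap.

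Section \ref{S:Formulation} fixes the assumptions. Section \ref{S:Likelihood} constructs a random phase and bounds the second moment of its likelihood ratio. The lower bound is stated in Section \ref{S:Lower} and proved in Appendix \ref{A:Lower}. Section \ref{S:Tests} constructs and analyzes the tests. Section \ref{S:Examples} treats the standard smoothness classes and signals of several variables.

\section{Problem formulation and preliminaries}\label{S:Formulation}

Fix $s>1$, $p\in[2,\infty]$, $q\in[1,\infty]$ and $K\ge0$. Positive constants $c,C$ may depend on these parameters and may change between occurrences. All limits are taken as $\lambda\to\infty$, and $\lambda$ is assumed large.

Let $r>s$ be an integer and let $\Delta_h^r$ be the $r$-th difference with step $h$. The norm of $B^s_{p,q}(\R)$ is
\[
\|\varphi\|_p+\Big\|\Big(2^{ns}\sup_{|h|\le2^{-n}}\|\Delta^r_h\varphi\|_p\Big)_{n\ge0}\Big\|_{\ell^q}.
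\]
We write $B^s_{p,q}$ for the space of restrictions to $[0,1]$, with the quotient norm.

\begin{condition}\label{C:Class}
\begin{enumerate}
\item The envelope $A$ is nonnegative and $K$-Lipschitz, and $\int_0^1A^2=1$.
\item The phase $\varphi$ is real and $\|\varphi\|_{B^s_{p,q}}\le\lambda$.
\end{enumerate}
\end{condition}

Let $\mathcal F(\En,\lambda)$ be the set of signals $\alpha Ae^{i\varphi}$ with $\alpha\ge\sqrt\En$ and with $A,\varphi$ as in Condition \ref{C:Class}. Writing $\Prob_f$ for the law of (\ref{Eq:Model}), the minimax risk is
\[
R(\En,\lambda)=\inf_{\Psi}\Big\{\Prob_0(\Psi=1)+\sup_{f\in\mathcal F(\En,\lambda)}\Prob_f(\Psi=0)\Big\},
\]
where $\Psi$ ranges over all $\{0,1\}$-valued tests.

Since $\min A\le1\le\max A$, we have
\begin{equation}\label{Eq:Envelope}
A\le1+K,\qquad\int_0^1A\ge\frac1{1+K},\qquad A\ge\tfrac12\ \text{ on an interval of length at least }c.
\end{equation}
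We use the standard embeddings $B^s_{\infty,q}\subset B^s_{p,q}\subset B^s_{2,q}$ on $[0,1]$ and the Fourier description of the last space \cite{Triebel}. They show that an admissible phase has a real extension to $\R$ with
\begin{equation}\label{Eq:LP}
\varphi=\sum_{k\ge0}\varphi_k,\qquad\|\varphi_k\|_{L^2(\R)}\le C\lambda2^{-ks}b_k,\qquad\|b\|_{\ell^q}\le1.
\end{equation}
Here $\varphi_0$ has spectrum in $\{|\xi|\le1\}$, and $\varphi_k$ has spectrum in $\{2^{k-1}<|\xi|\le2^k\}$ for $k\ge1$. In particular $\|\varphi'\|_2\le C\lambda$.

Put $\langle f,g\rangle=\int_0^1f\bar g$ and $Y(g)=\int_0^1\bar g\,dY$. If $(e_v)$ is an orthonormal family, the variables $X_v=|Y(e_v)|^2-1$ are independent under $\Prob_f$, and
\begin{equation}\label{Eq:Moments}
\E_fX_v=m_v:=|\langle f,e_v\rangle|^2,\qquad\E_fX_v^2=(1+m_v)^2.
\end{equation}

\section{The likelihood ratio of a multiscale phase}\label{S:Likelihood}

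Let $M=2^N$ and use the rescaled time $x=Mt$. We call the intervals $[j,j+1]$, $0\le j<M$, \emph{cells}. Fix smooth real functions $\eta$ and $\psi$ such that
\[
\eta=1\text{ on }[0,1],\quad\operatorname{supp}\eta\subset(-1,2),\qquad
\psi=1\text{ on }[-2,2],\quad\operatorname{supp}\psi\subset(-3,3).
\]
Given weights $a_0,\dots,a_N\in(0,1]$, write $z_{k,l}=2^{-k}x-l$ and define
\begin{equation}\label{Eq:Prior}
\theta(x)=\pi\sum_{j\in\Z}\varepsilon_j\eta(x-j)
+\sum_{k=0}^Na_k2^{ks}\sum_{l\in\Z}\Big(\xi_{k,l}z_{k,l}+\tfrac12\zeta_{k,l}z_{k,l}^2\Big)\psi(z_{k,l}).
\end{equation}
The coefficients are independent. The $\varepsilon_j$ are uniform on $\{0,1\}$, and the $\xi_{k,l},\zeta_{k,l}$ are uniform on $[-1,1]$. The first sum changes the sign of $e^{i\theta}$ at random from cell to cell. The second randomizes the frequency and the chirp rate at every scale.

\begin{lemma}\label{L:Norm}
For every value of the coefficients, $\|\theta(M\cdot)\|_{B^s_{p,q}}\le C(1+\|a\|_{\ell^q})M^s$.
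\end{lemma}

\begin{proof}
Absorb the first sum into level $k=0$, and put $\tilde a_0=1+a_0$ and $\tilde a_k=a_k$ for $k\ge1$. The supports at each level have bounded overlap, so the $i$-th derivative of level $k$ is at most $C\tilde a_k2^{k(s-i)}$ for $i\le r$. Hence $\|\theta\|_\infty\le CM^s$, and for $|h|\le2^{-n}$,
\[
2^{ns}\|\Delta_h^r[\theta(M\cdot)]\|_\infty\le CM^s\sum_k\tilde a_k\,2^{(n+k-N)s}\min\{1,2^{-(n+k-N)r}\}.
\]
The sequence $2^{is}\min\{1,2^{-ir}\}$, $i\in\Z$, is summable. Young's inequality gives the claim for $p=\infty$, and hence for all $p$.
\end{proof}

Let $\tilde\theta$ be an independent copy of $\theta$, and set
\begin{equation}\label{Eq:Overlap}
\Theta=\theta-\tilde\theta,\qquad\rho_j=\int_j^{j+1}e^{i\Theta(x)}dx,\qquad L=\sum_{j=0}^{M-1}|\rho_j|^2.
\end{equation}
The next lemma averages out the signs, which vary on the shortest scale.

\begin{lemma}\label{L:Reduction}
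Suppose that $\theta(M\cdot)$ always satisfies Condition \ref{C:Class}, and let $\mu=\En/M$. Then
\[
R(\En,\lambda)\ge1-\tfrac12\big(\E e^{8\mu^2L}-1\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $f=\sqrt\En e^{i\theta(M\cdot)}$ and $\tilde f=\sqrt\En e^{i\tilde\theta(M\cdot)}$. The likelihood ratio $Z$ of the mixture of the laws $\Prob_f$ is the average of $\exp(2\re Y(f)-\|f\|^2)$ over $\theta$. The minimax risk is at least the Bayes risk, so
\[
R\ge1-\tfrac12\E_0|Z-1|\ge1-\tfrac12(\E_0Z^2-1)^{1/2}.
\]
Writing $Z^2$ as an average over $(\theta,\tilde\theta)$ and integrating over the noise first gives
\begin{equation}\label{Eq:TwoCopies}
\E_0Z^2=\E e^{2\re\langle f,\tilde f\rangle}=\E\exp\Big(2\mu\sum_j\re\rho_j\Big).
\end{equation}
Condition on everything except the coefficients $\varepsilon_j$ of $\theta$ with $j$ even. For even $j$ we then have $\rho_j=(-1)^{\varepsilon_j}\rho_j^0$, with $\rho^0_j$ fixed. Since $\cosh y\le e^{y^2/2}$,
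\[
\E\exp\Big(4\mu\sum_{j\text{ even}}\re\rho_j\Big)\le\E\exp\Big(8\mu^2\sum_{j\text{ even}}|\rho_j|^2\Big)\le\E e^{8\mu^2L}.
\]
The same bound holds for the odd cells. Apply the Cauchy--Schwarz inequality to (\ref{Eq:TwoCopies}).
\end{proof}

Identity (\ref{Eq:TwoCopies}) is the classical starting point for lower bounds in testing \cite{IS}. Its use for averaging a fast hidden component out of a likelihood also appears in \cite[Appendix A]{PS}.

\section{Lower bounds on the energy}\label{S:Lower}

Recall the definition (\ref{Eq:Rate}) of $\En_*$.

\begin{theorem}\label{T:Lower}
Assume Condition \ref{C:Class}. Then $R(\En,\lambda)\to1$ in each of the following cases, where $c>0$ is a sufficiently small constant.
\begin{enumerate}
\item $1<s<2$ and $\En/\En_*(\lambda)\to0$.
\item $s>2$ and $\En\le c\,\En_*(\lambda)$.
\item $s=2$, $q>1$ and $\En\le c\,\En_*(\lambda)$.
\item $s=2$, $q=1$ and $\En\le c\,\En_*(\lambda)/\log\log\lambda$.
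\end{enumerate}
This remains true if the energy is known and $A\equiv1$.
\end{theorem}

Because $\re Y$ is a function of $Y$, the theorem also applies to the real chirp $\sqrt\En\cos\varphi$ observed in the noise $\re W$.

The variable $L$ measures the time during which two independent chirps have nearly the same frequency. It plays the part of the number of intersections of two paths in \cite{ACHZ}. Making a path unpredictable by randomizing its velocity at all scales goes back to \cite{BPP,HM}. We bound the moments of $L$ by showing that the frequency at one time is still random given the frequencies at other times, which is the method of local nondeterminism of \cite{Berman}. For $s\ne2$ one scale supplies enough randomness for each new time. For $s=2$ this loses a power of $\log\lambda$, and we have to combine all the scales that the other times leave free. The details are in Appendix \ref{A:Lower}.

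\section{On tests that attain the lower bounds}\label{S:Tests}

Each test in this section uses polynomially many (in $\lambda$) coefficients $Y(g)$ and polynomially many operations. The first two are versions of the known procedures described in the introduction. We include their short analyses to cover the classes of Condition \ref{C:Class}.

\begin{theorem}\label{T:Energy}
Assume Condition \ref{C:Class}. If $\En/\lambda^{1/2}\to\infty$, then $R(\En,\lambda)\to0$.
\end{theorem}

\begin{proof}
Let $u=Ae^{i\varphi}$, and let $(e_k)_{k\ge0}$ be the cosine basis of $L^2[0,1]$. Then
\[
\sum_k(\pi k)^2|\langle u,e_k\rangle|^2=\|u'\|_2^2\le C\lambda^2.
\]
So the indices $k<n=\lceil C\lambda\rceil$ carry at least half of the energy. By (\ref{Eq:Moments}), the statistic $\sum_{k<n}X_k$ has mean $0$ and variance $n$ under $\Prob_0$. Under the alternative it has mean $m\ge\En/2$ and variance $n+2m$. Reject when it exceeds $\En/4$. By Chebyshev's inequality the risk is at most $32n/\En^2+16/\En$.
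\end{proof}

For the second test, fix an integer $r>s$, a number $\epsilon>0$ and an integer $M$. Consider integer sequences $n=(n_0,\dots,n_{M+r-1})$ with $|n_j|\le M^r$. On the cell $[j,j+1]$, let $P_n$ be the polynomial of degree less than $r$ that takes the value $\epsilon n_i$ at $i=j,\dots,j+r-1$. Define
\[
g_n(t)=e^{iP_n(Mt)},\qquad Q(n)=\sum_{j=0}^{M-1}|\Delta_1^rn_j|,\qquad
T_M=\max_n\Big\{\re Y(g_n)-\frac{Q(n)}{\sqrt M}\Big\}.
\]
When $r=3$, $g_n$ is a chain of linear chirps. The expression in braces is a sum of terms that each involve at most $r+1$ consecutive entries of $n$. Thus $T_M$ can be computed by dynamic programming.

\begin{theorem}\label{T:Path}
Assume Condition \ref{C:Class}. There is $C$ such that $R(\En,\lambda)\to0$ if $\En\ge C\lambda^{1/s}$.
\end{theorem}

\begin{proof}
Take $M=\lceil(C_0\lambda/\epsilon)^{1/s}\rceil$, with $C_0$ and $\epsilon$ chosen below, and reject when $T_M>\sqrt M$. Under $\Prob_0$ each $\re Y(g_n)$ is $N(0,1/2)$. A sequence is determined by its first $r$ entries and its $r$-th differences, and $\sum_{z\in\Z}e^{-2|z|}<e^{1/2}$. Therefore
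\begin{equation}\label{Eq:Level}
\Prob_0(T_M>\sqrt M)\le\sum_ne^{-M-2Q(n)}\le(2M^r+1)^re^{-M/2}.
\end{equation}

Under the alternative, let $\varphi^\flat=\sum_{2^k\le M}\varphi_k$ and $\theta^\flat(x)=\varphi^\flat(x/M)$. If $C_0$ is large, then (\ref{Eq:LP}) and Bernstein's inequality give
\[
\|\varphi-\varphi^\flat\|_2\le\epsilon,\qquad\int_\R|(\theta^\flat)^{(r)}|^2\le\epsilon^2M,\qquad\|\theta^\flat\|_\infty\le C\lambda.
\]
Let $n_j$ be an integer nearest to $\theta^\flat(j)/\epsilon$. Then $|n_j|\le M^r$, because $r>s$. Put $I_j=\int_j^{j+r}|(\theta^\flat)^{(r)}|$, so that $\sum_jI_j^2\le r^2\epsilon^2M$. Taylor's formula gives
\[
|\Delta_1^rn_j|\le C_r(1+I_j/\epsilon),\qquad|\theta^\flat-P_n|\le C_r(\epsilon+I_j)\ \text{ on }[j,j+1],
\]
where $C_r$ denotes constants depending only on $r$. It follows that $Q(n)\le C_rM$ and $\|\varphi-P_n(M\cdot)\|_{L^2[0,1]}\le C_r\epsilon$. By (\ref{Eq:Envelope}),
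\[
\re\langle Ae^{i\varphi},g_n\rangle\ge\int_0^1A-C_r\epsilon\ge c_0:=\frac1{2+2K}
\]
if $\epsilon=\epsilon(r,K)$ is small. Hence $\Prob_f(T_M\le\sqrt M)\le e^{-M}$ as soon as $c_0\sqrt\En\ge(C_r+2)\sqrt M$.
\end{proof}

The bound (\ref{Eq:Level}) is summable in $M$. So the test that rejects when $T_M>\sqrt M$ for some $M\ge M_0$ has arbitrarily small level if $M_0$ is large. It attains the optimal rate for every $s\in(2,r)$ without knowing $s$ or $\lambda$.

We turn to $s=2$. Set
\[
M=\lceil\lambda^{1/2}\rceil,\quad\sigma=(\log\lambda)^{\frac12-\frac1{\max(q,2)}},\quad
H=M^{1/4},\quad\ell=\sum_{H<h\le H^2}\frac1h,\quad D=\lceil2\log\log\lambda\rceil.
\]
Then $\ell\asymp\log\lambda$ and $\En_*^2=\lambda\sigma/\log\lambda$. A \emph{vertex} is a pair of integers $v=(j,k)$ with $0\le j<M$ and $|k|\le M^2$. Let
\[
e_v(t)=\sqrt M\,e^{2\pi ikMt}\,1_{[j/M,(j+1)/M)}(t),
\]
so that $(X_v)$ is the centered spectrogram. Define a kernel on $\Z^2$ by
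\[
g(h,k)=\frac{1_{\{H<h\le H^2\}}}{h}\exp\Big(-\sqrt{|k|/(\sigma h)}\Big).
\]
Summing over $k$ first gives
\begin{equation}\label{Eq:Kernel}
\|g\|_{\ell^2}^2\le C_1\sigma\ell,\qquad\|g\|_{\ell^1}\le C\sigma M^{1/2}.
\end{equation}
A \emph{chain} is a sequence $\gamma=(v_0,\dots,v_D)$ of vertices with increasing time coordinates. If $v_0=(j,k)$, put
\[
w(\gamma)=e^{-\sqrt{|k|/M}}\prod_{i=1}^Dg(v_i-v_{i-1}),\qquad X_\gamma=\prod_{i=0}^DX_{v_i}.
\]
Our statistic is
\[
T=\sum_\gamma w(\gamma)X_\gamma.
\]
It is computed by $D$ matrix-vector multiplications. Polynomials of growing degree were used to gain a logarithm in the lattice problem by \cite{CZ}. Here the frequency curve need not be Lipschitz, and the width $\sigma$ of the kernel is what determines the exponent.

\begin{theorem}\label{T:Chain}
Assume Condition \ref{C:Class} with $s=2$. There is $C$ such that $R(\En,\lambda)\to0$ if $\En\ge C\En_*(\lambda)$.
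\end{theorem}

\begin{proof}
Let $f\in\mathcal F(\En,\lambda)$ and $\mu=\|f\|^2/M$. Signals with $\mu>\log\lambda$ are detected by the test of Theorem \ref{T:Energy} for the energy $M\log\lambda$. We run that test as well, and so may assume $\mu\le\log\lambda$.

Under $\Prob_0$ the $X_\gamma$ are centered and orthonormal. By (\ref{Eq:Kernel}),
\begin{equation}\label{Eq:NullVar}
\E_0T=0,\qquad\Var_0T=\sum_\gamma w(\gamma)^2\le\Sigma^2:=CM^2(C_1\sigma\ell)^D,
\end{equation}
and we may take $\Sigma\ge M$.

\emph{Step 1: localization of the spectrogram.} Let $\theta(x)=\varphi(x/M)$. H\"older's inequality gives $\sum_{2^k\le M}b_k^2\le C\sigma^2$. By (\ref{Eq:LP}) and Plancherel's theorem, $\int_\R|\theta'|^2\le CM^3$ and
\begin{align}
\int_\R|\theta'(x+h)-\theta'(x)|^2dx
&\le\frac{C\lambda^2}M\sum_kb_k^2\min\{4^{-k},h^2/M^2\}\nonumber\\
&\le CM\sigma^2\max\{1,h^2\}.\label{Eq:Modulus}
\end{align}
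Let $\omega_j=\int_j^{j+1}\theta'$, and let $k_j$ be an integer nearest to $\omega_j/2\pi$. Let $V_j$ be the total variation of $A(x/M)e^{i\theta(x)-2\pi ik_jx}$ on the cell $j$. Then
\[
V_j^2\le C+C\int_j^{j+1}\!\!\int_j^{j+1}|\theta'(x)-\theta'(y)|^2\,dx\,dy.
\]
Summing over the cells and using (\ref{Eq:Modulus}), we obtain for integers $h\ge1$
\begin{equation}\label{Eq:Sums}
\sum_jk_j^2\le CM^3,\qquad\sum_j|k_{j+h}-k_j|^2\le CM\sigma^2h^2,\qquad\sum_jV_j^2\le CM\sigma^2.
\end{equation}

We have $m_{j,k}=\mu|c_{j,k}|^2$, where the $c_{j,k}$ are the Fourier coefficients of $A(x/M)e^{i\theta(x)}$ on the cell $j$. Parseval's identity and integration by parts give
\begin{equation}\label{Eq:Coefficients}
\sum_{k\in\Z}|c_{j,k}|^2=\int_j^{j+1}A(x/M)^2dx,\qquad|c_{j,k}|\le\frac{V_j}{\pi|k-k_j|}\quad(k\ne k_j).
\end{equation}
By (\ref{Eq:Envelope}) there is a set $\mathcal J$ of at least $cM$ consecutive cells on which $A\ge1/2$. By (\ref{Eq:Sums}) we have $|k_j|\le CM^{3/2}$, and so $\sum_{|k|>M^2}|c_{j,k}|^2\le C\sigma^2/M$. Hence $\sum_{|k|\le M^2}|c_{j,k}|^2\ge1/8$ for $j\in\mathcal J$. For such $j$, let $p_j$ be the probability distribution on $\{|k|\le M^2\}$ proportional to $|c_{j,k}|^2$. Then
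\begin{equation}\label{Eq:Spread}
m_{j,k}\ge\frac\mu8\,p_j(k),\qquad\sum_kp_j(k)|k-k_j|^{1/2}\le CV_j^2.
\end{equation}

\emph{Step 2: the mean.} Choose $j_0$ uniformly in the first half of $\mathcal J$. Let $h_1,\dots,h_D$ be independent of $j_0$ and of each other, with law $1/(h\ell)$ on the integers in $(H,H^2]$, and put $j_i=j_{i-1}+h_i$. Since $DH^2=o(M)$, every $j_i$ lies in $\mathcal J$. Given these variables, draw $\kappa_i$ from $p_{j_i}$ independently. As all $m_v$ are nonnegative, (\ref{Eq:Spread}) implies
\[
\E_fT\ge cM\Big(\frac\mu8\Big)^{D+1}\ell^D\,
\E\exp\Big(-\sqrt{\frac{|\kappa_0|}M}-\sum_{i=1}^D\sqrt{\frac{|\kappa_i-\kappa_{i-1}|}{\sigma h_i}}\Big).
\]
Each $j_i$ takes any given value with probability at most $C/M$, and $j_{i-1}$ is independent of $h_i$. By (\ref{Eq:Sums}) and (\ref{Eq:Spread}),
\[
\E\frac{k_{j_0}^2}{M^2}\le C,\qquad\E\frac{|k_{j_i}-k_{j_{i-1}}|^2}{\sigma^2h_i^2}\le C,\qquad
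\E|\kappa_i-k_{j_i}|^{1/2}\le C\sigma^2\le H^{1/2}.
\]
The square root is subadditive, and both $M$ and $\sigma h_i$ exceed $H$. So each of the $D+1$ square roots in the exponent has expectation at most $C$. Jensen's inequality yields
\begin{equation}\label{Eq:Mean}
\E_fT\ge cM\mu\,(c_1\mu\ell)^D.
\end{equation}

\emph{Step 3: the variance.} Let $B=(\log\lambda)^4$. By (\ref{Eq:Coefficients}), $\sum_km_{j,k}\le C\mu$ for each $j$. Hence, for every vertex $v'$,
\begin{equation}\label{Eq:Costs}
(1+m_{v'})^2\max\{1,\|g\|_{\ell^2}^2\}\le B,\qquad\sum_vm_v\,g(\pm(v-v'))\le C\mu\ell\le B.
\end{equation}
Also $\sum_vm_v\le\mu M$. We expand $\Var_fT$ over pairs of chains $(\gamma,\gamma')$. Disjoint chains contribute nothing. Call a vertex of an intersecting pair \emph{shared} if it lies in both chains and \emph{private} otherwise. Since the means are nonnegative, (\ref{Eq:Moments}) gives
\[
\operatorname{Cov}_f(X_\gamma,X_{\gamma'})\le\prod_{v\text{ shared}}(1+m_v)^2\prod_{v\text{ private}}m_v.
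\]

If $\gamma=\gamma'$, this is at most $1+2B^{D+1}\sum_{v\in\gamma}m_v$. For each $i$ we have $\sum_\gamma w(\gamma)^2m_{v_i}\le B^D\mu M$. So these pairs contribute at most $\Sigma^2+2(D+1)B^{2D+1}\mu M$.

If $\gamma\ne\gamma'$, fix the positions that the shared vertices occupy in each chain. There are at most $4^{D+1}$ such patterns, and the time order determines how the positions are matched. The pattern contains a shared vertex $u_*$ that is adjacent in $\gamma$ to a private vertex $v_*$. Assign each edge of either chain to its endpoint farther from $u_*$ along that chain. A private vertex receives one edge, and a shared vertex other than $u_*$ receives two.

Bound the initial factors of $w(\gamma)$ and $w(\gamma')$ by $1$. Now sum over the locations of all vertices except $u_*$ and $v_*$, moving from the two ends toward $u_*$ in the time order of any one pair with this pattern. When a vertex is summed, the only remaining edges that involve it are those assigned to it. By (\ref{Eq:Costs}), and the Cauchy--Schwarz inequality for shared vertices, each summation costs a factor at most $B$. There are at most $2D-1$ of them. What is left is
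\[
\sum_{u_*,v_*}(1+m_{u_*})^2m_{v_*}\,g(\pm(v_*-u_*))\le B\|g\|_{\ell^1}\mu M.
\]
Since $(4B)^D=M^{o(1)}$, we conclude from (\ref{Eq:Kernel}) that
\begin{equation}\label{Eq:AltVar}
\Var_fT\le\Sigma^2+M^{3/2+o(1)}\le2\Sigma^2.
\end{equation}

\emph{Step 4: conclusion.} If the constant in the theorem is large enough, then $\mu^2\ge1/\log\lambda$ and $c_1^2\mu^2\ell/(C_1\sigma)\ge e$. By (\ref{Eq:Mean}),
\[
\frac{(\E_fT)^2}{\Sigma^2}\ge c\mu^2\Big(\frac{c_1^2\mu^2\ell}{C_1\sigma}\Big)^D\ge c\log\lambda.
\]
Reject when $T>\Sigma(\log\lambda)^{1/4}$. By (\ref{Eq:NullVar}), (\ref{Eq:AltVar}) and Chebyshev's inequality, both error probabilities tend to zero, uniformly in $f$.
\end{proof}

\section{Examples}\label{S:Examples}

Enlarging the class of phases can only increase the risk. The theorems therefore apply to other spaces through the standard embeddings \cite{Triebel}.

\subsection{H\"older phases}
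Let $s=m+\beta>1$, with $m$ an integer and $0<\beta\le1$. Then $B^s_{\infty,1}\subset C^{m,\beta}\subset B^s_{\infty,\infty}$. For $s\ne2$ the critical energy therefore has order $\lambda^{1/\max(s,2)}$. For example, for a phase with three derivatives bounded by $\lambda$ it has order $\lambda^{1/3}$.

\subsection{Phases with two derivatives}
If the frequency $\varphi'$ belongs to the Zygmund class, so that $\varphi\in B^2_{\infty,\infty}$, the critical energy has order $\lambda^{1/2}(\log\lambda)^{-1/4}$. For $2\le p<\infty$ we have $B^2_{p,2}\subset W^{2,p}\subset B^2_{2,2}$, so for these Sobolev spaces it has order $\lambda^{1/2}(\log\lambda)^{-1/2}$. For a bounded chirp rate, the embeddings $B^2_{\infty,1}\subset C^{1,1}\subset B^2_{2,2}$ place it between
\[
\frac{c\,\lambda^{1/2}}{(\log\lambda)^{1/2}\log\log\lambda}\qquad\text{and}\qquad\frac{C\lambda^{1/2}}{(\log\lambda)^{1/2}}.
\]

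\subsection{Signals of several variables}
Replace $[0,1]$ by $[0,1]^d$ in (\ref{Eq:Model}) and in Condition \ref{C:Class}. This models a wavefront or a fringe pattern with unknown phase.

\begin{theorem}
Let $s>1$, $s\ne2$, and put $\En_*=\lambda^{d/\max(s,2)}$. Then $R\to1$ if $\En/\En_*\to0$, and $R\to0$ if $\En/\En_*\to\infty$.
\end{theorem}

\begin{proof}
For the upper bound when $s<2$, repeat the proof of Theorem \ref{T:Energy} with the $n^d$ products of cosines whose indices are all below $n$. When $s>2$, recall that the Besov ball has an $\epsilon$-net $\mathcal N$ in $L^2$ with $\log|\mathcal N|\le C(\lambda/\epsilon)^{d/s}$ \cite[Section 3.3]{ET}. Fix a small $\epsilon$ and consider $\max_{\phi\in\mathcal N}\re Y(e^{i\phi})$. With probability tending to one, it is at most $C\lambda^{d/2s}$ under $\Prob_0$, by a union bound. Under the alternative it is at least $c\sqrt\En$ with probability tending to one, as in Theorem \ref{T:Path}.

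For the lower bound, use the $M^d$ unit cubes as cells and let $\mu=\En/M^d$. In (\ref{Eq:Prior}), replace $\eta$ and $\psi$ by their tensor powers, omit the quadratic terms, and take linear terms $\xi_{k,l}\cdot z_{k,l}$ with $\xi_{k,l}$ uniform on $[-1,1]^d$. Lemma \ref{L:Norm} is unchanged. In Lemma \ref{L:Reduction}, H\"older's inequality over the $2^d$ parity classes replaces $8$ by $2^{2d+1}$.

In Lemma \ref{L:OneScale} below, measure distances in the maximum norm. Plancherel's theorem now gives $(\pi/\tau_k)^d$, and the $k$-th shell around a cell contains at most $C2^{kd}$ cells. So the lemma holds with $(\pi M/\tau_N)^d$ in place of $\pi M/\tau_N$, and with $G_0=C+C\sum_k(2^k/\tau_k)^d$. Take the weights (\ref{Eq:Weights}). When $s<2$, both quantities are $O(M^{d(2-s)})$, and $\mu^2M^{d(2-s)}\asymp\En^2/\lambda^d\to0$. When $s>2$, both are bounded and $\mu\to0$. In either case $\E\exp(2^{2d+1}\mu^2L)\to1$.
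\end{proof}

\appendix
\section{Proof of Theorem \ref{T:Lower}}\label{A:Lower}

We use the notation of Section \ref{S:Likelihood}, and we bound the moments of $L$. The first lemma suffices for $s\ne2$.

\begin{lemma}\label{L:OneScale}
Let $\tau_k=a_k2^{k(s-1)}$ and $G_0=9+10\pi\sum_{k=0}^N2^k/\tau_k$. For every $m\ge1$,
\[
\E L^m\le(m-1)!\,G_0^{m-1}\,\frac{\pi M}{\tau_N}.
\]
\end{lemma}

\begin{proof}
Fix a cell $j$ and a level $k$, and let $l$ be an integer nearest to $2^{-k}j$. On this cell $\psi(z_{k,l})=1$. So the term containing $\xi_{k,l}$ equals $\tau_k\xi_{k,l}x$ plus a quantity that does not depend on $x$. Let $\Theta_0$ be the rest of $\Theta$. Averaging over $\xi_{k,l}$ alone and using Plancherel's theorem,
\begin{equation}\label{Eq:Plancherel}
\frac12\int_{-1}^1\Big|\int_j^{j+1}e^{i\Theta_0(x)}e^{i\tau_k\xi x}dx\Big|^2d\xi\le\frac\pi{\tau_k}.
\end{equation}
Taking $k=N$ proves the case $m=1$.

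The term containing $\xi_{k,l}$ vanishes for $|x-j|\ge4\cdot2^k$, and hence on every cell $j'$ with $|j'-j|\ge5\cdot2^k$. Fix $j_1,\dots,j_{m-1}$, and let $h(j)=\min_i|j-j_i|$. If $5\cdot2^k\le h(j)<5\cdot2^{k+1}$ with $k\ge0$, then $k\le N$, and (\ref{Eq:Plancherel}) gives
\[
\E\Big[|\rho_j|^2\prod_{i<m}|\rho_{j_i}|^2\Big]\le\frac\pi{\tau_k}\,\E\prod_{i<m}|\rho_{j_i}|^2.
\]
There are at most $10\cdot2^k(m-1)$ such $j$. For the at most $9(m-1)$ cells with $h(j)<5$, use $|\rho_j|\le1$. Summing over all indices gives $\E L^m\le(m-1)G_0\,\E L^{m-1}$.
\end{proof}

The next three lemmas treat $s=2$. The first replaces $|\rho_j|^2$ by a function of the frequency difference.

\begin{lemma}\label{L:Corput}
Let $F$ be a real function with $|F'''|\le C_0$ on $[-1,2]$. Then, with $C$ depending only on $C_0$,
\[
\Big|\int_0^1e^{iF}\Big|^2\le C\int_{-1}^2\frac{dx}{1+F'(x)^2}.
\]
\end{lemma}

\begin{proof}
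Denote the two integrals by $\rho$ and $I$. Put $b=|F''(0)|$, $B=1+b+2C_0$ and $w=\min_{[0,1]}|F'|$. Then $b-2C_0\le|F''|\le B$ on $[-1,2]$.

If $w\ge B/4$, integration by parts gives $|\rho|\le2/w+B/w^2\le6/w$. Also $|F'|\le5w$ on $[0,1]$ and $w\ge1/4$, so $I\ge1/(41w^2)$.

If $w<B/4$ and $b\le1+6C_0$, then $|F'|\le C$ on $[0,1]$. So $I\ge c$, while $|\rho|\le1$.

If $w<B/4$ and $b>1+6C_0$, then $|F''|\ge B/2$ on $[-1,2]$. Van der Corput's lemma \cite[Chapter VIII]{Stein} gives $|\rho|^2\le C/B$. Moreover $F'$ has a zero within distance $1/2$ of $[0,1]$. Hence $I\ge\int_{-1/2}^{1/2}(1+B^2y^2)^{-1}dy\ge c/B$.
\end{proof}

When $s=2$ we have $|\Theta'''|\le C(1+\sum_ka_k2^{-k})\le C$. With $\mathcal I=[-1,M+1]$, Lemma \ref{L:Corput} therefore gives
\begin{equation}\label{Eq:LocalTime}
L\le C\int_{\mathcal I}\frac{dx}{1+\Theta'(x)^2}.
\end{equation}
Let $\Xi$ be the finite vector of those coefficients $\xi_{k,l},\zeta_{k,l}$ of $\theta$ whose cutoff does not vanish identically on $\mathcal I$. For $x\in\mathcal I$ write
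\[
\Theta'(x)=\mathbf u(x)\cdot\Xi+\beta(x),
\]
where the vector $\mathbf u(x)$ is deterministic and the process $\beta$ is independent of $\Xi$. For a finite set $S\subset\mathcal I$, let $\delta(x,S)$ be the Euclidean distance from $\mathbf u(x)$ to the span of $\{\mathbf u(y):y\in S\}$.

\begin{lemma}\label{L:Determinant}
For $x_1,\dots,x_m\in\mathcal I$ and an absolute constant $C$,
\[
\E\prod_{i=1}^m\frac1{1+\Theta'(x_i)^2}\le C^m\prod_{i=1}^m\big(1+\delta(x_i,\{x_1,\dots,x_{i-1}\})^2\big)^{-1/2}.
\]
\end{lemma}

\begin{proof}
We use \cite[Theorem 1.1]{RV}: if a random vector has independent coordinates with densities bounded by $1$, then its orthogonal projection onto any $m$-dimensional subspace has density at most $C^m$ almost everywhere.

Let $U_1,\dots,U_m$ be independent standard Cauchy variables, independent of $\Xi$. The vector $(\mathbf u(x_i)\cdot\Xi+U_i)_{i\le m}$ has a continuous density. Given $\beta$, the expectation in the lemma equals $\pi^m$ times this density at $(-\beta(x_i))_{i\le m}$. The vector is the image of $(\Xi,U)$ under the matrix $\mathbf B$ with rows $(\mathbf u(x_i),\mathbf e_i)$, where $\mathbf e_i$ is the $i$-th unit vector of $\R^m$. So its density is at most $C^m\det(\mathbf B\mathbf B^\top)^{-1/2}$. The determinant is the product of the squared distances of the rows from the spans of the preceding rows. The $i$-th factor is at least $1+\delta(x_i,\{x_1,\dots,x_{i-1}\})^2$.
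\end{proof}

For a nonempty interval of levels $J\subset\{0,\dots,N\}$, put $a(J)=(\sum_{k\in J}a_k^2)^{1/2}$. Define
\[
G=\max_{0\le j\le N}\sum_{k=0}^N\frac1{a([j\wedge k,\,j\vee k])}.
\]
Note that $G\ge1/a_k\ge1$ for every $k$. The following estimate is the main step.

\begin{lemma}\label{L:FreeScales}
Let $s=2$ and $N\ge2$. For every nonempty finite set $S\subset\mathcal I$,
\[
\int_{\mathcal I}\big(1+\delta(x,S)^2\big)^{-1/2}dx\le CG\,|S|.
\]
\end{lemma}

\begin{proof}
If a vector $v$ satisfies $\mathbf u(z)\cdot v=0$ for all $z\in S$, then $\delta(x,S)\ge|\mathbf u(x)\cdot v|/|v|$. We construct such vectors.

\emph{Building blocks.} Fix $y\in\mathcal I$ and a level $k$, and let $l$ be an integer nearest to $2^{-k}y$. Let $v_k$ have coordinates $\zeta_{k,l}=1/a_k$ and $\xi_{k,l}=-(2^{-k}y-l)/a_k$, and all others zero. Then $|v_k|\le2/a_k$. By (\ref{Eq:Prior}), $\mathbf u(z)\cdot v_k$ equals $z-y$ when $|z-y|\le2^k$, and vanishes when $|z-y|\ge2^{k+2}$. For an interval of levels $J$, set $v_J=a(J)^{-2}\sum_{k\in J}a_k^2v_k$. The $v_k$ are orthogonal, so
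\begin{equation}\label{Eq:Block}
|v_J|\le\frac2{a(J)},\qquad
\mathbf u(z)\cdot v_J=\begin{cases}z-y,&|z-y|\le2^{\min J},\\0,&|z-y|\ge2^{\max J+2}.\end{cases}
\end{equation}

\emph{Pointwise bounds.} The points within distance $4$ of $S$ contribute at most $8|S|$ to the integral. For any other $x$, let $y$ be a nearest point of $S$, and define $n$ by $2^n\le|x-y|<2^{n+1}$. Then $2\le n\le N$.

First take for $v$ the unit vector of the coordinate $\xi_{n-2,l}$, with $l$ nearest to $2^{2-n}x$. Then $\mathbf u(x)\cdot v=a_{n-2}2^{n-2}$, and $\mathbf u(z)\cdot v=0$ for $|z-x|\ge2^n$. So in all cases
\begin{equation}\label{Eq:Crude}
2^n/\delta(x,S)\le4/a_{n-2}\le4G.
\end{equation}

Call a level $k\in\{0,\dots,N\}$ \emph{marked for $y$} if $2^k\le|z-y|<2^{k+1}$ for some $z\in S$. Declare $-1$ and $N+1$ to be marked as well. Suppose that $n$ is at distance at least $3$ from every marked level, and let $k_-<n<k_+$ be the neighboring marked levels. Put
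\[
J_-=[k_-+1,\,n-2],\qquad J_+=[n+1,\,k_+-2],\qquad v=v_{J_+}-v_{J_-}.
\]
Every $z\in S$ satisfies either $|z-y|<2^{k_-+1}$ or $|z-y|\ge2^{k_+}$. By (\ref{Eq:Block}), the two terms of $\mathbf u(z)\cdot v$ cancel in the first case, and both vanish in the second. On the other hand, $\mathbf u(x)\cdot v=x-y$. Therefore
\begin{equation}\label{Eq:Fine}
2^n/\delta(x,S)\le2/a(J_-)+2/a(J_+).
\end{equation}
As $n$ varies between two consecutive marked levels, each of $J_-$ and $J_+$ has one fixed endpoint. So the right side of (\ref{Eq:Fine}) sums to at most $4G$ over these $n$.

\emph{Integration.} We treat the points $x$ to the right of their nearest point $y$; the other side is symmetric. Let $\Gamma_y$ be the distance from $y$ to the next point of $S$, with $\Gamma_y=\infty$ for the last point. Only values of $n$ with $2^{n+1}\le\Gamma_y$ occur, and each corresponds to a set of $x$ of measure at most $2^n$.

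Let $\nu_y$ be the number of levels $k\in\{0,\dots,N\}$ that are marked for $y$ and satisfy $2^{k+1}\le\Gamma_y$. At most $5\nu_y+2$ of the values of $n$ that occur are within distance $2$ of a marked level, and for these we use (\ref{Eq:Crude}). The others lie in at most $\nu_y+1$ runs between consecutive marked levels, and for these we use (\ref{Eq:Fine}). The contribution of $y$ is thus at most $CG(1+\nu_y)$. It remains to prove that
\begin{equation}\label{Eq:Count}
\sum_{y\in S}\nu_y\le4|S|.
\end{equation}

Let $(y,k)$ be a pair counted in (\ref{Eq:Count}), and choose a point $z\in S$ that marks $k$. Since $\Gamma_y\ge2^{k+1}$, we have $z<y$. To every gap $O$ between consecutive points of $S$ in $[z,y]$, charge the amount $|O|2^{-k}$, where $|O|$ is its length. The pair distributes a total of at least $1$.

A gap $O=(z_1,z_2)$ can be charged at level $k$ only if $|O|<2^{k+1}$, and only by a point $y\in[z_2,z_1+2^{k+1})$ with $\Gamma_y\ge2^{k+1}$. There is at most one such $y$. So the gap receives at most
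\[
\sum_{k:\,2^{k+1}>|O|}|O|2^{-k}\le4.
\]
There are $|S|-1$ gaps, which proves (\ref{Eq:Count}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Lower}]
In each case we choose weights with $\|a\|_{\ell^q}\le C$, uniformly in $N$. By Lemma \ref{L:Norm} we can then take $M=2^N\asymp\lambda^{1/s}$ so that the random phase is always admissible. By Lemma \ref{L:Reduction} it suffices to prove that $\E e^{8\mu^2L}\to1$, where $\mu=\En/M$.

For cases 1 and 2 take
\begin{equation}\label{Eq:Weights}
a_k=2^{-(N-k)(2-s)/2}\quad(s<2),\qquad a_k=2^{-k(s-2)/2}\quad(s>2).
\end{equation}
If $16\mu^2G_0\le1$, then Lemma \ref{L:OneScale} and the exponential series give
\[
\E e^{8\mu^2L}-1\le16\pi\mu^2M/\tau_N.
\]
For $s<2$ we have $G_0\le CM^{2-s}$ and $M/\tau_N=M^{2-s}$, while $\mu^2M^{2-s}\asymp\En^2/\lambda\to0$. For $s>2$ we have $G_0\le C$ and $M/\tau_N=M^{1-s/2}\to0$, while $\mu$ is at most a small constant. This proves both cases.

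Now let $s=2$, and suppose that $a_N=1$. The coordinate $\xi_{N,l}$, with $l$ nearest to $x/M$, shows that $\delta(x,\emptyset)=|\mathbf u(x)|\ge M$ on $\mathcal I$. Raise (\ref{Eq:LocalTime}) to the power $m$ and apply Lemma \ref{L:Determinant}. Integrate over $x_m,\dots,x_2$ in this order by Lemma \ref{L:FreeScales}, and finally over $x_1$. The result is
\[
\E L^m\le C^m(m-1)!\,G^{m-1}.
\]
Consequently there is $c_2>0$ such that
\begin{equation}\label{Eq:Critical}
\E e^{8\mu^2L}-1\le C\mu^2\qquad\text{whenever }\mu^2G\le c_2.
\end{equation}

It remains to choose the weights. Resetting $a_N$ to $1$ does not increase $G$ and adds at most $1$ to $\|a\|_{\ell^q}$, so we may ignore that constraint. We use
\[
G\le2\sum_{i=1}^{N+1}\max_{|J|=i}\frac1{a(J)}.
\]
Let $w_k$ be the largest power of $2$ that divides $k+1$. Every interval $J$ contains a level $k$ with $w_k>|J|/2$, and at most $(N+1)2^{-i}$ levels have $w_k=2^i$.
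\begin{itemize}
\item If $q\ge2$, take $a_k=N^{-1/q}$. Then $\|a\|_{\ell^q}\le C$ and $a(J)=N^{-1/q}|J|^{1/2}$. So $G\le CN^{1/2+1/q}$.
\item If $1<q<2$, fix $b\in(1/q,1)$ and take $a_k=(w_k/(N+1))^b$. Then
\[
\sum_ka_k^q\le\sum_{2^i\le N+1}\Big(\frac{2^i}{N+1}\Big)^{bq-1}\le C,\qquad
G\le C\sum_{i=1}^{N+1}\Big(\frac Ni\Big)^b\le CN.
\]
\item If $q=1$, take $a_k=w_k/((N+1)\log N)$. Then $\|a\|_{\ell^1}\le C$ and $G\le CN(\log N)^2$.
\end{itemize}
Since $M\asymp\lambda^{1/2}$ and $N\asymp\log\lambda$, the hypotheses of cases 3 and 4 imply that $\mu\to0$, and that $\mu^2G\le c_2$ if $c$ is small. Now (\ref{Eq:Critical}) completes the proof.
\end{proof}

\end{document}
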